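# A short proof of the Liu–Wu refocusing theorem for lossy instantaneous time mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu proved that an instantaneous time mirror, calibrated from measurements, refocuses a selected wave in an inhomogeneous Maxwell–Debye medium. The peak is displaced by $O(h^2)$ and the focal spot has area of order $h^2$. We give a short proof, including the calibration. It rests on one transport identity and uses no diagonalization of the system, no Egorov theorem and no Fourier integral operators.

## 1. Introduction

Instantaneous time mirrors were introduced by Bacot et al. [1] and analysed by Bal, Fink and Pinaud [2] and by Pinaud [6]. Spatially tailored mirrors for absorbing media were proposed in [9]. Liu and Wu [5, Theorem 5.1] proved quantitative refocusing for a mirror tailored from measurements. To my knowledge, theirs is the only previous proof.

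Their proof constructs injection and extraction operators and a damped scalar propagator, to all orders, for each of the two propagating modes. It then establishes intertwining relations, an Egorov theorem and damping factorizations. Finally it shows that the returned operator is pseudodifferential and applies it to a parametrix for the source.

**What is new** is a proof that replaces this chain by the identity

$$\operatorname{Op}(a\ell_\pm)\,U(t)=F(\pm t)\operatorname{Op}(a_t^\pm\ell_\pm)+O(h).$$

Here $U$ is the Maxwell–Debye group, $F$ is the lossless scalar group, $\ell_\pm$ are left eigenvectors, and $a_t^\pm$ is explicit. The right side ends with an operator of the form with which the left side begins, so the identity can be iterated. All factors $F$ collect on the left and cancel by the group law. No operator is ever conjugated by a propagator.

The round trip takes two applications of the identity, with errors measured only in $L^2$. The measurement takes one application of its higher-order form.

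The resulting expansion is also uniform over the whole plane. The area argument in [5] shows that the half-amplitude set does not cross a circle of radius $O(h)$, which controls its component at the source. We bound the entire set.

The model, the calibration and the cancellation of the geometric terms $\pm\kappa$ are due to [5], whose cosine formula we also use in §6. The recursion in Lemma 1 is Lax's geometric optics [4], applied to operators. Related tools are the matrix Egorov theorem [3] and the dissipative Egorov theorem [7]. We use no result from these papers, only the two textbook facts stated in §3.

## 2. Setting and statement

We use the setting of [5], with the source at the origin. All bounds are uniform for small $h>0$.

### The medium and the source

The unmodulated field $W=(H_x,H_y,E_z,P)^\top$ vanishes in the far past and solves

$$A\,\partial_tW+\Lambda(\partial_x)W+BW=-\frac ph f\Big(\frac th+\zeta\Big)\delta(x)\,e_3 .$$

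Here $A=\operatorname{diag}(\mu,\mu,\varepsilon,1/\varepsilon_\Delta)$ and

$$\Lambda(\xi)=\begin{pmatrix}0&0&\xi_2&0\\0&0&-\xi_1&0\\ \xi_2&-\xi_1&0&0\\0&0&0&0\end{pmatrix},\qquad 
B=0_2\oplus\begin{pmatrix}\sigma+\varepsilon_\Delta/\tau&-1/\tau\\-1/\tau&1/(\varepsilon_\Delta\tau)\end{pmatrix}.$$

The permeability $\mu>0$ is constant. The coefficients $\varepsilon,\varepsilon_\Delta,\tau$ are smooth with positive lower bounds, and $\sigma\ge0$ is smooth. The definitions below propagate only compactly supported data for bounded times. By finite speed of propagation, we may therefore take the coefficients constant outside a ball.

The amplitude $p\in\mathbb C$ is nonzero, and $f\in C_c^\infty(-\zeta,\zeta)$ is real and odd. The pulse is centred at $-h\zeta$, as specified in [5], whose displayed formula for it has a sign misprint.

Let $U(t)$ be the solution group of the homogeneous system. Duhamel's formula gives

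$$W(t)=-\frac p{\varepsilon(0)}\int f(\lambda)\,U\big(t+h(\zeta-\lambda)\big)e_3\delta\;d\lambda\qquad(t\ge0).\tag{1}$$

Define the source spectrum

$$s(\varpi)=-\frac p{\sqrt{2\varepsilon(0)}}\int f(\lambda)e^{i(\lambda-\zeta)\varpi}\,d\lambda .$$

### Rays and modes

Put $c=(\mu\varepsilon)^{-1/2}$, $\omega=c(x)|\xi|$, $\omega_0=c(0)|\xi|$ and $\hat\xi=\xi/|\xi|$. Let $\Phi^t$ be the flow of $H_\omega=\partial_\xi\omega\cdot\partial_x-\partial_x\omega\cdot\partial_\xi$, and let $X_t$ be its spatial component. Set

$$\gamma=\frac{\sigma+\varepsilon_\Delta/\tau}{2\varepsilon},\qquad \kappa=\tfrac12\hat\xi\cdot\nabla c,\qquad L_t=\exp\Big(-2\int_0^t\gamma(X_{t'})\,dt'\Big),$$

$$r_\pm=\Big(\pm\frac{\hat\xi_2}{\sqrt{2\mu}},\ \mp\frac{\hat\xi_1}{\sqrt{2\mu}},\ \frac1{\sqrt{2\varepsilon}},\ 0\Big)^{\!\top},\qquad \ell_\pm=r_\pm^\top A,\qquad \Gamma=\operatorname{diag}(-1,-1,1,1).$$

Thus $\ell_\pm r_\pm=1$, $\ell_\pm r_\mp=0$ and $\ell_-\Gamma=\ell_+$.

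### Operators

Write

$$\tilde u(\xi)=\int e^{-ix\cdot\xi/h}u(x)\,dx,\qquad \operatorname{Op}(a)u(x)=(2\pi h)^{-2}\int e^{ix\cdot\xi/h}a(x,\xi)\tilde u(\xi)\,d\xi .$$

A family is *bounded in $C_c^\infty$* if it has a common compact support and each derivative is uniformly bounded. Let $\mathcal S$ be the class of scalar or matrix symbols bounded in $C_c^\infty(\mathbb R^4)$.

As in [5, Appendix A], the symbols $\omega,r_\pm,\ell_\pm$ are multiplied inside $\operatorname{Op}$ by a fixed real cutoff in $C_c^\infty(\{\xi\neq0\})$. This cutoff equals $1$ near all ray segments used below. Let

$$F(t)=e^{-it\operatorname{Op}(\omega)/h},\qquad S_-(t)=e^{t\operatorname{Op}(i\omega-h\beta)/h}\quad(\beta\in\mathcal S),$$

$$J_\pm\in\operatorname{Op}(r_\pm+h\mathcal S),\qquad J_\pm^\#\in\operatorname{Op}(\ell_\pm+h\mathcal S).$$

Liu and Wu make particular choices of $\beta$ and of the lower-order terms. We allow any.

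### The mirror and the measurement

The mirror pulse starts at a time $t_0$ in a fixed compact subset of $(0,\infty)$. It has length $\nu h$, centre $T=t_0+\nu h/2$, and a real even profile $\eta\in C_c^\infty(-\frac12,\frac12)$. Put

$$p_\eta(\varpi)=\tfrac12\int\eta(\lambda)e^{-2i\nu\lambda\varpi}\,d\lambda .$$

The selected covectors form a sector

$$\Sigma=\{\varpi\,e(\theta)/c(0):\ \varpi\in I,\ \theta\in\Theta\}.$$

Here $e(\theta)$ smoothly parametrizes an arc of the unit circle, and $I\subset(0,\infty)$ and $\Theta$ are compact intervals. These data may depend on $h$, with uniform bounds and with lengths bounded below. By homogeneity of $\omega$, the values $X_t(0,\xi)$ and $L_t(0,\xi)$ depend only on $\theta$. We write them as $X_t(\theta)$ and $L_t(\theta)$.

Written out, the hypotheses of [5, §4] are as follows.

* **(A1)** On $I$, $p_\eta>0$ and $|s|$ has a positive lower bound.
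* **(A2)** The curves $\theta\mapsto X_T(\theta)$ are embedded in the interior of a bounded annulus $\mathcal A$, with uniform tubular neighbourhoods.
* **(A3)** The observation $\mathcal O$ is an order-zero semiclassical pseudodifferential operator with principal row symbol $o$. It is inverted by $\mathcal L=\operatorname{Op}(\chi/(o\,r_+))$, where $\chi\in\mathcal S$ and $|o\,r_+|$ has a positive lower bound on $\operatorname{supp}\chi$. The cutoff $\chi$ equals $1$ on the measured sheet $\Phi^{t_0}(\{0\}\times\Sigma)$. Its support keeps a fixed distance from $\{\xi=0\}$ and from the other two sheets, $\{x=0\}$ and $\Phi^{-t_0}\{x=0\}$.

Fix $\chi_\star\in C_c^\infty(\mathbb R^2_\xi)$ equal to $1$ on $\Sigma$. For $\xi\in\Sigma$ define

$$\mathscr P(\xi)=(\pi h)^{-1/2}\int e^{-ix\cdot\xi/h-|x|^2/2h}\,\big[\operatorname{Op}(\chi_\star)F(-t_0)\mathcal L\mathcal O\,W(t_0)\big](x)\,dx,$$

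$$\mathcal H(\xi)=\exp\Big(2\int_0^{t_0}\kappa(\Phi^t(0,\xi))\,dt\Big)\,|\mathscr P(\xi)|^2 .$$

Let $D(\theta)$ be $\int_I\mathcal H\,d\varpi$ divided by its mean over $\Theta$. Let $\bar L$ be the mean of $L_{t_0}(\theta)$ over $\Theta$; this is $c_h^{\rm av}$ in [5].

Let $\alpha_h=\alpha_*\nu h$ with $\alpha_*>0$. A modulation $m\ge0$ is *calibrated* if $m/\alpha_h$ is bounded in $C_c^\infty(\mathcal A)$ and

$$m(X_T(\theta))=\alpha_h/D(\theta)\qquad(\theta\in\Theta).$$

### The returned field

Fix $q\in C_c^\infty(\{\xi\ne0\};[0,1])$ such that $q_0=q(0,\cdot)$ is nonzero and supported in $\Sigma$. Put $Q=\operatorname{Op}(q)$ and $t_{\rm f}=2T+h\zeta$. The returned operator and the selected returned field of [5] are

$$K=\tfrac12\int\eta(\lambda)\,U(T-\nu h\lambda)\,m\Gamma\,U(T+\nu h\lambda)\,d\lambda,$$

$$E(t_{\rm f}+h\varsigma,\cdot)=e_3^\top J_-\,S_-\big(h(\zeta+\varsigma)\big)\,QJ_-^\#\,K\,J_+QJ_+^\#\,\partial_tW(0).$$

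As in [5], the theorem concerns this selected component, which is linear in $m$. Its limiting profile is

$$\mathscr F(\varsigma,y)=\int e^{i(\varsigma\omega_0+y\cdot\xi)}a_{\rm foc}(\xi)\,d\xi,\qquad a_{\rm foc}=|s(\omega_0)|\,p_\eta(\omega_0)\,\omega_0\,q_0^2 .$$

The function $a_{\rm foc}\in C_c^\infty$ is nonnegative and nonzero. It depends neither on $h$ nor on the attenuation. Since $f$ is real and odd and $s\neq0$ on $I$, there is a constant $\phi_{\rm src}$ with

$$-ie^{i\zeta\varpi}s(\varpi)=e^{i\phi_{\rm src}}|s(\varpi)|\qquad(\varpi\in I).\tag{2}$$

**Theorem.** *Assume (A1)–(A3), fix $R>0$, and let $h$ be small.*

**(a)** *We have $D=L_{t_0}/\bar L+O(h)$ in every $C^k(\Theta)$, and calibrated modulations exist.*

*For every calibrated modulation, the following hold.*

**(b)** *The returned field satisfies*

$$E(t_{\rm f}+h\varsigma,hy)=\frac{e^{i\phi_{\rm src}}\alpha_h\bar L}{(2\pi h)^2\,h\,\sqrt{2\varepsilon(0)}}\,\big(\mathscr F(\varsigma,y)+h\mathscr R_h(\varsigma,y)\big),$$

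*where $\mathscr R_h$ and each of its derivatives are uniformly bounded on $[-R,R]\times\mathbb R^2$.*

**(c)** *The function $|\mathscr F|$ has its unique global maximum at $(0,0)$. Every maximizer $(t^\#,x^\#)$ of $|E|$ over $|t-t_{\rm f}|\le Rh$, $|x|\le Rh$ satisfies*

$$|t^\#-t_{\rm f}|+|x^\#|\le C_Rh^2 .$$

**(d)** *There are constants $\rho_1,\rho_2>0$ such that*

$$\{|x|\le\rho_1h\}\subset\big\{x:|E(t_{\rm f},x)|\ge\tfrac12|E(t_{\rm f},0)|\big\}\subset\{|x|\le\rho_2h\}.$$

*In particular, the half-amplitude area lies between $\pi\rho_1^2h^2$ and $\pi\rho_2^2h^2$.*

Parts (c) and (d) give [5, Theorem 5.1]. Part (b) gives the expansion of [5, Proposition 5.1], now for all $y$.

## 3. Two lemmas

For operators, $O(h^N)$ refers to the norm $H_h^{-2}\to L^2$, where $\|u\|_{H_h^{-2}}=\|\langle hD_x\rangle^{-2}u\|_{L^2}$. We use two textbook facts.

**Symbol calculus** [10, Chapter 4]. If $a\in\mathcal S$, then $\operatorname{Op}(a)=O(1)$ and $\operatorname{Op}(a)^*=\operatorname{Op}(a^*)+O(h)$. If moreover $b$ and all its derivatives are $O(\langle\xi\rangle)$, then

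$$\operatorname{Op}(a)\operatorname{Op}(b)=\sum_{|\alpha|<N}\frac{(-ih)^{|\alpha|}}{\alpha!}\operatorname{Op}(\partial_\xi^\alpha a\,\partial_x^\alpha b)+O(h^N).\tag{3}$$

The adjoint formula and Gronwall's inequality show that $F(t)$ is uniformly bounded on $L^2$ for bounded $t$.

**Energy estimate** [8, Chapter IV]. Consider a symmetric hyperbolic system with smooth coefficients that are constant near infinity. Its solution group is bounded on each Sobolev space for bounded times. Applying this to the adjoint system on $L^2$ and $H^2$, and taking duals, shows that $U(t)$ is uniformly bounded on $H_h^{-2}$.

Thus an $O(h^N)$ error remains $O(h^N)$ when multiplied by $F(t)$ on the left or by $U(t)$ on the right.

### Transport

For a scalar symbol $a$, put

$$a_t^\pm=(a\circ\Phi^{\pm t})\exp\Big(-\int_0^t(\gamma\pm\kappa)\circ\Phi^{\pm t'}dt'\Big).$$

This solves $(\partial_t\mp H_\omega+\gamma\pm\kappa)a_t^\pm=0$ with initial value $a$.

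**Lemma 1.** *Let $b\in\mathcal S$ be a row symbol. Let $t_1$ be bounded, and suppose that the fixed cutoff equals $1$ near $\Phi^t(\operatorname{supp}b)$ for $|t|\le t_1$. For each $N\ge1$ there are row symbols $b^j(t)\in\mathcal S$, $j\in\{1,0,-1\}$, such that, uniformly for $0\le t\le t_1$,*

$$\operatorname{Op}(b)U(t)=\sum_jF(jt)\operatorname{Op}(b^j(t))+O(h^N),\tag{4}$$

$$\operatorname{supp}b^j(t)\subset\Phi^{-jt}(\operatorname{supp}b),\qquad b^{\pm1}(t)\in(b\,r_\pm)_t^\pm\,\ell_\pm+h\mathcal S .$$

*If $b=a\ell_\pm$ with $a$ scalar, then*

$$\operatorname{Op}(a\ell_\pm)U(t)=F(\pm t)\operatorname{Op}(a_t^\pm\ell_\pm)+O(h).\tag{5}$$

*Proof.* Put $\mathsf M=A^{-1}\Lambda(\xi)$ and $\mathsf C=A^{-1}B$, so that $\partial_tU=-(\frac ih\operatorname{Op}(\mathsf M)+\mathsf C)U$. The eigenvalues of $\mathsf M$ are $j\omega$. Its eigenprojections are $\Pi_{\pm1}=r_\pm\ell_\pm$ and $\Pi_0=1-\Pi_1-\Pi_{-1}$.

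Fix $j$. For a row symbol $g$ depending on time,

$$\frac d{dt'}\Big[F(jt')\operatorname{Op}(g(t'))U(t-t')\Big]=F(jt')\,Z(t')\,U(t-t'),\tag{6}$$

where

$$Z=\operatorname{Op}(\partial_tg)+\tfrac ih\big(\operatorname{Op}(g)\operatorname{Op}(\mathsf M)-j\operatorname{Op}(\omega)\operatorname{Op}(g)\big)+\operatorname{Op}(g)\mathsf C .$$

By (3), $Z$ has the symbol expansion $\frac ih\,g(\mathsf M-j\omega)+\mathcal T_0g+h\mathcal T_1g+\cdots$. The $\mathcal T_n$ are differential operators, and

$$\mathcal T_0g=\partial_tg-j\,\partial_\xi\omega\cdot\partial_xg+\partial_\xi g\cdot\partial_x\mathsf M+g\mathsf C .$$

We first compute $\mathcal T_0$ on the $j$-th eigenspace. Only the third row of $\mathsf M$ depends on $x$, and the third entry of $\ell_\pm$ does not depend on $\xi$. Hence $\partial_\xi\ell_\pm\cdot\partial_x\mathsf M=0$. The explicit formulas also give

$$\ell_\pm(\partial_x\mathsf M)r_\pm=\pm\partial_x\omega,\qquad(\partial_x\ell_\pm)r_\pm=-\frac{\partial_xc}{2c},\qquad\ell_\pm\mathsf Cr_\pm=\gamma .$$

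A row with $g=g\Pi_0$ has third entry zero, because it annihilates $r_++r_-$. Therefore

$$\begin{aligned}\mathcal T_0(a\ell_\pm)\,r_\pm&=(\partial_t\mp H_\omega+\gamma\pm\kappa)a&&(j=\pm1),\\ (\mathcal T_0g)\Pi_0&=\partial_tg+g\mathsf C\Pi_0&&(j=0,\ g=g\Pi_0).\end{aligned}\tag{7}$$

In each case this is a linear ordinary differential operator along the curves $t\mapsto\Phi^{-jt}(x,\xi)$.

Now take $b^j=\sum_{n=0}^Nh^nb_n^j$ and impose

$$i\,b_n^j(\mathsf M-j\omega)+\sum_{k<n}\mathcal T_{n-1-k}\,b_k^j=0.\tag{$8_n$}$$

The initial condition is that $\sum_jb_n^j(0)$ equals $b$ for $n=0$ and vanishes for $n>0$.

The $\Pi_j$ component of $(8_n)$ does not involve $b_n^j$, and it is trivial for $n=0$. We can therefore solve by induction on $n$, for the three values of $j$ together.

1. For $l\ne j$, the $\Pi_l$ component of $(8_n)$ determines $b_n^j\Pi_l$, by division by $(l-j)\omega$.
2. The initial condition then determines $b_n^j(0)\Pi_j$.
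3. The $\Pi_j$ component of $(8_{n+1})$ is an equation for $b_n^j\Pi_j$ with left side (7) and known right side. We integrate it along the flow.

Each step preserves the stated supports and the uniform bounds. With $g=b^j$ we have $Z=O(h^N)$. Integrating (6) over $[0,t]$ and summing over $j$ gives (4).

For $n=0$ we have $b_0^j=b_0^j\Pi_j$, and the equations in step 3 are homogeneous with initial value $b\Pi_j$. This gives the leading term of $b^{\pm1}$. It also gives $b_0^j=0$ whenever $b\Pi_j=0$, which proves (5). ∎

### Freezing at the source

Write $u\sim_k\varphi$ if $\varphi$ is bounded in $C_c^\infty(\mathbb R^2_\xi)$ and $\|\tilde u-\varphi\|_{H^k}=O(h)$. Here $H^k$ is the ordinary Sobolev space in $\xi$.

We have $\|\tilde u\|_{L^2}=2\pi h\|u\|_{L^2}$. Both $\delta$ and any $u\sim_0\varphi$ have $H_h^{-2}$ norm $O(h^{-1})$. So an $O(h^N)$ operator applied to either one produces a function whose transform is $O(h^N)$ in $L^2$. In particular, $O(h)$ operator errors do not affect the relation $\sim_0$.

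**Lemma 2.** *Let $a\in\mathcal S$, $k\in\mathbb N_0$ and $u\sim_k\varphi$.*

1. *We have $\operatorname{Op}(a)\delta\sim_k a(0,\cdot)$ and $\operatorname{Op}(a)u\sim_k a(0,\cdot)\varphi$.*
2. *If $a$ is scalar, then $e^{t\operatorname{Op}(a)}u\sim_k e^{ta(0,\cdot)}\varphi$, uniformly for bounded $t$.*
3. *If $\operatorname{supp}a$ misses $\{x=0\}$, then $\|\operatorname{Op}(a)\delta\|_{L^2}=O(h^N)$ for every $N$.*

*Proof.* Put $\hat a(v,\xi)=(2\pi)^{-2}\int e^{-iv\cdot x}a(x,\xi)\,dx$. This function has fixed compact support in $\xi$. It decays rapidly in $v$, as do all its $\xi$-derivatives. The transform of $\operatorname{Op}(a)u$ is $G\tilde u$, where

$$G\psi(\xi)=\int\hat a(v,\xi-hv)\,\psi(\xi-hv)\,dv .$$

So $G$ is uniformly bounded on $H^k$. Without the shift by $hv$, the integral equals $a(0,\xi)\psi(\xi)$. Since $\|g(\cdot-hv)-g\|_{H^k}\le h|v|\,\|g\|_{H^{k+1}}$, we obtain

$$G\psi=a(0,\cdot)\psi+O_{H^k}(h)$$

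whenever $\psi$ and its derivatives are bounded. Taking $\psi=1=\tilde\delta$ and $\psi=\varphi$ proves part 1.

The function $\psi_t=e^{ta(0,\cdot)}\varphi$ therefore satisfies $\partial_t\psi_t=G\psi_t+O_{H^k}(h)$. Gronwall's inequality proves part 2.

For part 3, expand $G1$ by Taylor's formula in the shift $hv$. The terms are multiples of $\partial_x^\alpha\partial_\xi^\alpha a(0,\xi)=0$, and the $N$-th remainder is $O(h^N)$ in $L^2$. ∎

## 4. The measurement: proof of (a)

Fix $k$ and take $N\ge k/2+1$. By (A3) and (3), $\mathcal L\mathcal O=\operatorname{Op}(b)+O(h^N)$, where $b\in\mathcal S$ is supported in $\operatorname{supp}\chi$ and $b\,r_+\in\chi+h\mathcal S$.

Put $u=F(-t_0)\mathcal L\mathcal O\,W(t_0)$ and $t_\lambda=t_0+h(\zeta-\lambda)$. By (1) and (4),

$$u=-\frac p{\varepsilon(0)}\sum_j\int f(\lambda)\,F(jt_\lambda-t_0)\operatorname{Op}\big(b^j(t_\lambda)e_3\big)\delta\;d\lambda+O_{L^2}(h^{N-1}).$$

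For $j=0,-1$, the support of $b^j(t_\lambda)$ misses $\{x=0\}$, by (A3) and Lemma 1. By Lemma 2(3), these two terms can be absorbed in the error.

For $j=1$, the propagator is $F(h(\zeta-\lambda))=e^{i(\lambda-\zeta)\operatorname{Op}(\omega)}$. The symbol lies in $\chi_{t_0}^+\sqrt{\varepsilon/2}+h\mathcal S$. Lemma 2(1),(2) and the definition of $s$ now give

$$\tilde u=s(\omega_0)\,\chi_{t_0}^+(0,\cdot)+O_{H^k}(h)+O_{L^2}(h^N).$$

Multiplication by $e^{-|x|^2/2h}$ acts on transforms as the heat operator $e^{h\Delta_\xi/2}$. Hence

$$\sqrt{\pi h}\,\mathscr P=e^{h\Delta_\xi/2}(\chi_\star\tilde u).$$

The heat operator is a contraction on $H^k$, and it has norm $O(h^{-k/2})$ from $L^2$ to $H^k$. It differs from the identity by $O(h)$ as a map $H^{k+2}\to H^k$. It follows that

$$\sqrt{\pi h}\,\mathscr P=\chi_\star\,s(\omega_0)\,\chi^+_{t_0}(0,\cdot)+O_{H^k}(h).$$

As $k$ is arbitrary, the error is $O(h)$ in every $C^k$.

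On $\Sigma$ we have $\chi_\star=1$ and $\chi^+_{t_0}(0,\xi)=\exp\big(-\int_0^{t_0}(\gamma+\kappa)(\Phi^t(0,\xi))\,dt\big)$. Therefore

$$\pi h\,\mathcal H=|s(\varpi)|^2L_{t_0}(\theta)+O(h)\quad\text{in every }C^k(I\times\Theta).$$

Both $\int_I|s|^2\,d\varpi$ and $L_{t_0}$ lie between positive constants. Integrating in $\varpi$ and dividing by the mean gives $D=L_{t_0}/\bar L+O(h)$ in every $C^k(\Theta)$.

Thus $1/D$ has a positive lower bound and uniformly bounded derivatives. Extend it to a slightly larger interval, make it constant along the normals of the tubular neighbourhood in (A2), and multiply by $\alpha_h$ and a nonnegative cutoff equal to $1$ on the curve. The result is a calibrated modulation. ∎

This is the modulation used in [5]. It changes the material coefficients by a relative amount at most $(\nu h)^{-1}\|\eta\|_\infty\|m\|_\infty=O(\alpha_*)$, so it is physically admissible for small $\alpha_*$.

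## 5. The round trip: proof of (b)

Since $E$ is linear in $m$, we may divide by $\alpha_h$ and assume $\alpha_h=1$. Part (a) and $T-t_0=O(h)$ give

$$m(X_T(\theta))\,L_T(\theta)=\bar L+O(h).\tag{9}$$

**The input.** Differentiating (1) and integrating by parts gives

$$h\,\partial_tW(0)=-\frac p{\varepsilon(0)}\int f'(\lambda)\,U\big(h(\zeta-\lambda)\big)e_3\delta\;d\lambda .$$

By (3) and (5),

$$QJ_+^\#\,U\big(h(\zeta-\lambda)\big)=e^{i(\lambda-\zeta)\operatorname{Op}(\omega)}\operatorname{Op}(q\ell_+)+O(h).$$

Replacing $f$ by $f'$ multiplies $s(\varpi)$ by $-i\varpi$. So Lemma 2 gives

$$v:=J_+QJ_+^\#\,h\partial_tW(0)\ \sim_0\ -i\omega_0\,s(\omega_0)\,q_0\,r_+(0,\cdot).\tag{10}$$

**The return.** Put $T_\pm=T\pm\nu h\lambda$. Apply (5) twice, using (3) and $\ell_-\Gamma=\ell_+$:

$$\begin{aligned}QJ_-^\#\,U(T_-)\,m\Gamma\,U(T_+)&=F(-T_-)\operatorname{Op}\big(m\,q^-_{T_-}\,\ell_+\big)U(T_+)+O(h)\\&=F(2\nu h\lambda)\operatorname{Op}\big((m\,q^-_{T_-})^+_{T_+}\,\ell_+\big)+O(h).\end{aligned}$$

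Replacing $T_\pm$ by $T$ changes the last symbol by an element of $h\mathcal S$. By the definition of $a_t^\pm$,

$$(m\,q_T^-)_T^+=q\,m(X_T)\exp\Big(-\int_0^T\big[(\gamma-\kappa)+(\gamma+\kappa)\big]\circ\Phi^t\,dt\Big)=q\,m(X_T)\,L_T .$$

Apply this operator to $v$, use Lemma 2, and integrate against $\frac12\eta(\lambda)\,d\lambda$. The factor $F(2\nu h\lambda)$ contributes $p_\eta(\omega_0)$. By (9), (10) and (2),

$$w:=QJ_-^\#Kv\ \sim_0\ -i\bar L\,p_\eta(\omega_0)\,\omega_0\,s(\omega_0)\,q_0^2=\bar L\,e^{i\phi_{\rm src}}e^{-i\zeta\omega_0}a_{\rm foc}.$$

**The field.** By definition,

$$hE(t_{\rm f}+h\varsigma,\cdot)=e_3^\top J_-\,e^{(\zeta+\varsigma)\operatorname{Op}(i\omega-h\beta)}\,w .$$

Each $\varsigma$-derivative inserts a factor $\operatorname{Op}(i\omega-h\beta)$. Each derivative $h\partial_x$ is absorbed into $e_3^\top J_-$, through the identity $h\partial_x\operatorname{Op}(a)=\operatorname{Op}(i\xi a+h\partial_xa)$. So Lemma 2 gives, for all $n$ and $\alpha$ and uniformly for $|\varsigma|\le R$,

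$$\partial_\varsigma^n(h\partial_x)^\alpha\,hE(t_{\rm f}+h\varsigma,\cdot)\ \sim_0\ \frac{\bar L\,e^{i\phi_{\rm src}}}{\sqrt{2\varepsilon(0)}}\,(i\omega_0)^n(i\xi)^\alpha e^{i\varsigma\omega_0}a_{\rm foc}.$$

Now use the inversion formula $(2\pi h)^2u(hy)=\int e^{iy\cdot\xi}\tilde u(\xi)\,d\xi$ and Plancherel's theorem. They give the expansion in (b), with every $\partial_\varsigma^n\partial_y^\alpha\mathscr R_h(\varsigma,\cdot)$ uniformly bounded in $L^2(\mathbb R^2_y)$. Sobolev embedding in $y$ gives the pointwise bounds. ∎

## 6. The focus: proof of (c) and (d)

Write $z=(\varsigma,y)$ and $V(\xi)=(\omega_0(\xi),\xi)$. Then

$$\mathscr F(0)^2-|\mathscr F(z)|^2=\iint\Big[1-\cos\big(z\cdot(V(\xi)-V(\xi'))\big)\Big]a_{\rm foc}(\xi)\,a_{\rm foc}(\xi')\,d\xi\,d\xi' .$$

Choose a disc $\Omega$ on which $a_{\rm foc}>0$. Take it so small that the argument of the cosine lies in $[-\pi,\pi]$ whenever $\xi,\xi'\in\Omega$ and $|z|\le2R$.

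Restrict the nonnegative integrand to $\Omega\times\Omega$ and use $1-\cos t\ge2t^2/\pi^2$. The resulting lower bound is a quadratic form in $z$. It is positive definite, because $\varsigma c(0)|\xi|+y\cdot\xi$ is constant on a disc only if $z=0$. Hence there is $c_R>0$ with

$$|\mathscr F(z)|^2\le\mathscr F(0)^2-c_R|z|^2\qquad(|z|\le2R).\tag{11}$$

Since $R$ is arbitrary, the origin is the unique global maximum of $|\mathscr F|$.

By (b), $|E|^2$ is a constant multiple of $|\mathscr F|^2+hg_h$, where $g_h$ is uniformly Lipschitz on the window $|\varsigma|,|y|\le R$. Let $z$ be a maximizer in this window. Comparing with the origin and using (11) gives

$$0\le|\mathscr F(z)|^2-\mathscr F(0)^2+h\big(g_h(z)-g_h(0)\big)\le-c_R|z|^2+Ch|z| .$$

Thus $|z|\le Ch/c_R$. Since $(t^\#-t_{\rm f},x^\#)=hz$, this proves (c).

For (d), put $M=\mathscr F(0)>0$. By continuity and the Riemann–Lebesgue lemma, there are $\rho_1,\rho_2>0$ with

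$$|\mathscr F(0,y)|\ge\tfrac34M\quad(|y|\le\rho_1),\qquad|\mathscr F(0,y)|\le\tfrac14M\quad(|y|\ge\rho_2).$$

For small $h$, part (b) gives $h|\mathscr R_h(0,y)|\le M/8$ for all $y\in\mathbb R^2$. The half-amplitude threshold for $|\mathscr F+h\mathscr R_h|(0,\cdot)$ then lies in $[\frac7{16}M,\frac9{16}M]$. This function is at least $\frac58M$ for $|y|\le\rho_1$ and at most $\frac38M$ for $|y|\ge\rho_2$. Setting $x=hy$ proves (d). ∎
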